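\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\title{A Short Proof of the Discontinuity of\\ Topological Entropy for the Lozi Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yildiz \cite{Y} showed that the topological entropy of the Lozi map jumps from zero to more than $0.1203$ across the line $a=1+b$ near $(a,b)=(1.4,0.4)$. We give a short proof of this theorem. On the line, the Lyapunov function $|x+by|$ forces all recurrent points to be periodic. To the right of the line, an exact substitution and a fixed point argument produce the orbits that carry the entropy. The proof works for all $1/4\le b\le 5/12$ at once.
\end{abstract}

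\section{Introduction}

For piecewise affine homeomorphisms of compact surfaces, the topological entropy $h$ is lower semi-continuous by the work of Buzzi \cite{B}, who also raised the opposite problem.

\medskip
\noindent\textbf{Question:} \emph{Is $h$ upper semi-continuous on piecewise affine homeomorphisms of the plane?}
\medskip

Yildiz \cite{Y} found a counterexample among the Lozi maps
\[
\cL=\cL_{a,b}:(x,y)\mapsto(1-a|x|+by,\;x),\qquad b\neq0 .
\]
The aim of this paper is a simpler proof of his theorem.

We first recall the earlier work. To obtain zero entropy at $(1.4,0.4)$, Yildiz finds the fixed points of $\cL^4$ in each of sixteen affine domains, follows an unstable manifold piece by piece into a trapping hexagon, and applies Brouwer's translation theorem to a simply connected invariant domain. For the lower bound he computes the images of two quadrilaterals under $\cL^4$ and checks their covering relations. A perturbation argument then carries both parts to nearby parameters.

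The translation theorem also underlies the result of Misiurewicz and \v{S}timac \cite{MS}, who prove that the entropy vanishes on a large part of the region $0<b<1$, $1-b<a<1+b$; see \cite{K} for a continuation of that work. There the orbit of period two is attracting. On the line $a=1+b$ it is neutral and lies in a continuum of points fixed by $\cL^4$, which is also described in \cite{BCOR}.

The proof below needs no invariant manifolds, plane topology or list of periodic points, and it has no perturbation step. Apart from basic properties of entropy, it uses Poincar\'e recurrence, the variational principle, and the existence of a fixed point for an affine self-map of a box. It gives the theorem of \cite{Y} with an explicit constant.

\begin{Theorem}[\textbf{Main Theorem}]\label{main}
Let $\epsilon_*=1/60$. If $0<\epsilon_1<\epsilon_*$ and $|\epsilon_2|<\epsilon_*$, then
\begin{itemize}
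\item[(i)] $h(\cL_{1.4+\epsilon_2,\;0.4+\epsilon_2})=0$;
\item[(ii)] $h(\cL_{1.4+\epsilon_1+\epsilon_2,\;0.4+\epsilon_2})>0.1203$.
\end{itemize}
\end{Theorem}

Thus upper semi-continuity fails at every point of a segment of the line $a=1+b$.

\section{Topological Entropy}

Let $g$ be a continuous self-map of a compact metric space $(M,d)$.

\begin{Definition}
A set $E\subset M$ is \emph{$(n,\epsilon)$-separated} if any two distinct points $p,q\in E$ satisfy $d(g^jp,g^jq)>\epsilon$ for some $0\le j<n$. Writing $S(n,\epsilon)$ for the largest size of such a set, we put
\[
h(g)=\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac1n\log S(n,\epsilon).
\]
A point $p$ is \emph{recurrent} if $g^{n_i}p\to p$ for some sequence $n_i\to\infty$.
\end{Definition}

We use three textbook facts \cite{W}. First, $h(g^m)=m\,h(g)$ for $m\ge1$. Second, $h(g)$ is the supremum of the measure-theoretic entropies $h_\mu(g)$ over all invariant Borel probability measures $\mu$ (the variational principle). Third, for each such $\mu$ almost every point is recurrent (Poincar\'e's recurrence theorem, applied to a countable base of open sets).

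\begin{Lemma}\label{zero}
If $g$ fixes each of its recurrent points, then $h(g)=0$.
\end{Lemma}

\begin{proof}
For every invariant probability measure $\mu$, the map $g$ is the identity $\mu$-almost everywhere, so $h_\mu(g)=0$. Apply the variational principle.
\end{proof}

\noindent\textbf{Remark:} As in \cite{Y}, $h(\cL)$ means the entropy of the extension of $\cL$ to the sphere $\mathbb R^2\cup\{\infty\}$, which is a homeomorphism fixing $\infty$.

\section{A Lower Bound Technique}

We will construct orbits by prescribing their signs and solving a fixed point problem in a space of sequences. This device comes from the theory of the anti-integrable limit \cite{AA}; Sterling and Meiss \cite{SM} use it for the H\'enon map. Call a word or sequence of signs \emph{admissible} if it has no two consecutive minus signs. This is the golden mean shift, the same subshift as in \cite{Y}.

\begin{Lemma}\label{box}
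Let $0\le D\le 1/18$, $A\ge1+D$ and $B\ge2.3$. For every periodic admissible sequence $(\sigma_j)_{j\in\mathbb Z}$ there are numbers $t_j\in[-1,1]$ such that
\begin{equation}\label{tent}
t_{j+1}+Dt_{j-1}=1+\min(At_j,\,-Bt_j)\qquad(j\in\mathbb Z),
\end{equation}
with $t_j\ge 1/(20B)$ if $\sigma_j=+$ and $t_j\le0$ if $\sigma_j=-$.
\end{Lemma}

\begin{proof}
Take the indices modulo a period of $\sigma$. Let $K$ be the box given by $t_j\in[0,0.9]$ if $\sigma_j=+$ and $t_j\in[-1,0]$ if $\sigma_j=-$. For $t\in K$ put
\[
r_j=1-t_{j+1}-Dt_{j-1},\qquad
\Phi(t)_j=\begin{cases} r_j/B&\text{if }\sigma_j=+,\\ -r_j/A&\text{if }\sigma_j=-.\end{cases}
\]
For every $j$ we have
\[
1/20\le 1-0.9(1+D)\le r_j\le 2+D\le 0.9B .
\]
If $\sigma_j=-$, then $t_{j+1}\ge0$ by admissibility, so $r_j\le1+D\le A$. Hence the affine map $\Phi$ sends $K$ into itself, and it has a fixed point by Brouwer's fixed point theorem. This fixed point solves \eqref{tent}, and $t_j=r_j/B\ge1/(20B)$ when $\sigma_j=+$.
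\end{proof}

\section{Discontinuity of entropy along the line $a=1+b$}

The Main Theorem is a special case of the following statement.

\begin{Theorem}\label{general}
Let $1/4\le b\le5/12$.
\begin{itemize}
\item[(i)] If $a=1+b$, then $h(\cL_{a,b})=0$.
\item[(ii)] If $0<a-(1+b)\le1/10$, then $h(\cL_{a,b})\ge\frac14\log\frac{1+\sqrt5}{2}$.
\end{itemize}
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{general} (i)]
Let $\cR$ be the set of points of $\mathbb R^2$ that are recurrent for $\cL^4$. Since $\cL$ is a homeomorphism commuting with $\cL^4$, we have $\cL(\cR)=\cR$. By Lemma \ref{zero} it suffices to show that $\cL^4$ fixes every point of $\cR$. Note that a continuous function which is monotone along the forward $\cL^4$-orbit of a point of $\cR$ is constant along it, because its values return arbitrarily close to the initial one.

\medskip
\noindent\emph{A bound on $\cR$:}
Put $\psi(x,y)=x+4by-\frac43$. Since $0\le4b-\frac14\le a$,
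\[
\psi(\cL(x,y))-\tfrac14\psi(x,y)=(4b-\tfrac14)x-a|x|\le0 .
\]
So $\psi(\cL^np)\le4^{-n}\psi(p)$, and letting $n\to\infty$ along return times gives $\psi\le0$ on $\cR$. As $b\ge\frac14$, the image $(x',x)$ of a point $(x,y)\in\cR$ therefore satisfies
\[
x'+|x|=1+by-b|x|\le1+by+\tfrac14x\le\tfrac43 .
\]
Every point of $\cR$ is such an image, so
\begin{equation}\label{bound}
x+|y|\le\tfrac43\qquad\text{for all }(x,y)\in\cR .
\end{equation}

\medskip
\noindent\emph{An invariant set:}
We claim that $\cL^2$ maps the set
\[
G=\{(x,y)\in\cR:\ y\ge0,\ x<y,\ x<\tfrac12\}
\]
into itself. Let $(x,y)\in G$ and $(X,Y)=\cL^2(x,y)$, so that
\[
Y=1-a|x|+by,\qquad X=1-a|Y|+bx .
\]
If $x>0$, then $Y=1-x+b(y-x)>\frac12$ and $X<1-\frac a2+\frac b2=\frac12$, so $(X,Y)\in G$.

If $x\le0$, put $s=x+y$ and write $\cL^{-1}(x,y)=(y,w)$. Then $x=1-ay+bw$, and $y+|w|\le\frac43$ by \eqref{bound}. Hence $s=1-b(y-w)\ge1-\frac43b>0$, and
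\[
Y=1+as-y\ \ge\ (1+b)\Bigl(1-\frac{4b}3\Bigr)-\frac13
=\frac{1-b}2+\frac{1-b(8b-1)}6\ >\ \frac{1-b}2 ,
\]
because $b(8b-1)\le\frac5{12}\cdot\frac73<1$. In particular $Y>0$, so
\begin{equation}\label{sum}
X+Y=1-b(Y-x)=1-b-b^2s .
\end{equation}
This is less than $1-b$. Thus $X<\frac{1-b}2<Y$, and again $(X,Y)\in G$.

\medskip
\noindent\emph{The Lyapunov function:}
For $(x,y)\in G$ we compare $z=x+by$ with $Z=X+bY$. Since $Y\ge0$,
\[
Z=1-Y+bx=a|x|-b(y-x),\qquad\text{while}\qquad z=ax+b(y-x).
\]
Here $y-x>0$. So $|Z|<|z|$ if $x>0$, and $Z=-z$ if $x\le0$.

Thus $|z|$ is non-increasing along the forward $\cL^2$-orbit of any $p\in G$, and by recurrence it is constant. This orbit therefore stays in $\{x\le0\}$, and by \eqref{sum} the map $\cL^2$ acts on it as
\[
(z,s)\mapsto(-z,\;1-b-b^2s).
\]
It follows that $\cL^4$ preserves $z$ and acts on $s$ by an increasing map. So $s$ is monotone, hence constant, along the $\cL^4$-orbit of $p$. Since $b\ne1$, the pair $(z,s)$ determines the point, and $\cL^4p=p$.

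\medskip
\noindent\emph{The remaining orbits:}
Let $p\in\cR$. As $\cL$ is invertible, it is enough to show that $\cL^4$ fixes some iterate of $p$. We may therefore assume that none of the points $\cL^np=(x_n,x_{n-1})$ lies in $G$. Then $x_{n-1}\ge0$ implies $x_n\ge0$. So, after replacing $p$ by an iterate, the $x_n$ with $n\ge0$ are either all negative or all non-negative. The forward orbit of $p$ is then an orbit of one of the two affine maps $(x,y)\mapsto(1\pm ax+by,\,x)$. Its linear part has determinant $-b<0$, and hence two distinct real eigenvalues. In a basis of eigenvectors, the fourth iterate acts on each coordinate separately by an increasing map. As before, both coordinates are constant along the $\cL^4$-orbit, so $\cL^4p=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general} (ii)]
The points $(x_n,x_{n-1})$ form an orbit of $\cL$ exactly when
\begin{equation}\label{lozi}
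x_{n+1}-bx_{n-1}=1-a|x_n|\qquad(n\in\mathbb Z).
\end{equation}
We take $x_{4j}$ to be a small multiple of a solution of \eqref{tent}, and then fill in first the other even terms and next the odd terms. Each of these two steps undoes a period-doubling renormalization of the kind studied by Ghosh and Simpson \cite{GS}. Put
\[
c=a+b-1,\qquad \eta=a^2-(1+b)^2,\qquad \tau=a^2-2b=1+b^2+\eta .
\]
Then $0<c<1$, and $\eta=(a-1-b)(c+2)$ lies in $(0,\frac3{10})$. The constants
\[
A=\tau^2-2b^2,\qquad B=a^4-2b^2,\qquad D=b^4
\]
satisfy the hypotheses of Lemma \ref{box}. Indeed $D\le(5/12)^4<1/18$, and
\[
A>(1+b^2)^2-2b^2=1+D,\qquad B>1+4b+4b^2+4b^3>2.3 .
\]
Fix a periodic admissible sequence, and let $(t_j)$ be given by the lemma.

\medskip
\noindent\emph{The even terms:}
Define
\[
u_{2j}=c\eta\,t_j,\qquad u_{2j+1}=-\frac c\tau\bigl(1+\eta(t_{j+1}+b^2t_j)\bigr).
\]
Then $|u_{2j}|<\frac3{10}$, and $-\frac32<u_{2j+1}<0$ because $\eta(1+b^2)<\frac12$. We claim that
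\begin{equation}\label{even}
u_{k+1}+b^2u_{k-1}+c=a^2|u_k|+2bu_k\qquad(k\in\mathbb Z).
\end{equation}
For odd $k$, both sides equal $-\tau u_k$. For $k=2j$, equation \eqref{tent} and the identity $a^4-4b^2=\tau(a^2+2b)$ give
\begin{align*}
-\tau(u_{k+1}+b^2u_{k-1}+c)
&=c\eta\,(t_{j+1}+b^4t_{j-1}-1+2b^2t_j)\\
&=\min\bigl(\tau^2u_k,\;-(a^4-4b^2)u_k\bigr)\\
&=-\tau(a^2|u_k|+2bu_k).
\end{align*}

\medskip
\noindent\emph{The odd terms:}
Define
\[
x_{2k}=u_k,\qquad x_{2k+1}=(1+bu_k-u_{k+1})/a .
\]
The bounds on $u_k$ give $|x_n|<3$ for all $n$, and $ax_{2k+1}>1-\frac5{12}\cdot\frac32-\frac3{10}>0$. So for odd $n$, equation \eqref{lozi} is just the definition of $x_n$. For $n=2k$ it follows from \eqref{even}:
\[
a(x_{2k+1}-bx_{2k-1})=1-b+2bu_k-(u_{k+1}+b^2u_{k-1})=a-a^2|u_k| .
\]
We have obtained an orbit of $\cL$ in the square $[-3,3]^2$ with $x_{4j}=c\eta\,t_j$.

\medskip
\noindent\emph{Counting:}
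The number $N_n$ of admissible words of length $n$ satisfies $N_0=1$, $N_1=2$ and $N_n=N_{n-1}+N_{n-2}$. Hence $N_n\ge\varphi^n$, where $\varphi=(1+\sqrt5)/2$. Given such a word $\sigma_0\dots\sigma_{n-1}$, append a plus sign, repeat periodically, and take the point $(x_0,x_{-1})$ constructed above. If two words differ at position $j$, then the first coordinates of the images of their points under $\cL^{4j}$ differ by at least $c\eta/(20B)$. The spherical and Euclidean metrics are comparable on $[-3,3]^2$. So these $N_n$ points are $(n,\epsilon)$-separated for $\cL^4$, with $\epsilon>0$ independent of $n$. Therefore $4h(\cL)=h(\cL^4)\ge\log\varphi$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
For $|\epsilon_2|<1/60$, the number $b=0.4+\epsilon_2$ lies in $[1/4,5/12]$. Apply Theorem \ref{general} with $a=1+b$ and with $a=1+b+\epsilon_1$, and note that $\log\varphi=0.48121\ldots>4\times0.1203$.
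\end{proof}

\noindent\textbf{Remark:} In \cite{Y}, following an observation of Newhouse, the jump is compared with that of the maps $x\mapsto\delta-2|x|$ at $\delta=0$. The relation $x_{4j}=c\eta\,t_j$ makes the comparison explicit. Apart from the small term $Dt_{j-1}$, equation \eqref{tent} describes a skew tent map. As $a$ decreases to $1+b$, the scale $c\eta$ tends to zero, while $A$, $B$ and $D$ stay within the range of Lemma \ref{box}. The orbits constructed above thus collapse onto a single orbit of period four without losing any of their sign sequences.

\begin{thebibliography}{10}

\bibitem{AA}
S.~Aubry and G.~Abramovici.
Chaotic trajectories in the standard map. The concept of anti-integrability.
\emph{Physica D}, 43:199--219, 1990.

\bibitem{BCOR}
V.~Botella-Soler, J.~M.~Castelo, J.~A.~Oteo, and J.~Ros.
Bifurcations in the Lozi map.
arXiv:1102.0034, 2011.

\bibitem{B}
J.~Buzzi.
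Maximal entropy measures for piecewise affine surface homeomorphisms.
\emph{Ergodic Theory Dynam. Systems}, 29:1723--1763, 2009.

\bibitem{GS}
I.~Ghosh and D.~J.~W.~Simpson.
Renormalisation of the two-dimensional border-collision normal form.
arXiv:2109.09242, 2021.

\bibitem{K}
K.~Kilassa Kvaternik.
Accumulation sets and zero entropy dynamics in the Lozi map.
arXiv:2604.22632, 2026.

\bibitem{MS}
M.~Misiurewicz and S.~\v{S}timac.
The zero entropy locus for the Lozi maps.
arXiv:2411.17836, 2024.

\bibitem{SM}
D.~Sterling and J.~D.~Meiss.
Computing periodic orbits using the anti-integrable limit.
arXiv:chao-dyn/9802014, 1998.

\bibitem{W}
P.~Walters.
\emph{An Introduction to Ergodic Theory}.
Graduate Texts in Mathematics 79, Springer, 1982.

\bibitem{Y}
I.~B.~Yildiz.
Discontinuity of topological entropy for the Lozi maps.
arXiv:1007.0071, 2010.

\end{thebibliography}

\end{document}
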